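\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{teh}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{\textsc{Rigid and Flexible Families of Algebraic Curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deformations $p_t=Q_x$ are studied for families of algebraic curves of any
degree and genus. A family parametrized by its simple branch points is shown
either to have no nontrivial deformation or to carry a complete commuting
hierarchy, with one flux for each regular function on the curve. All families
of the second kind are determined. They exist exactly when a divisor at infinity
is nonspecial, and they correspond bijectively to matrices of arbitrary
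functions of one variable. For polynomial fluxes a sharp bound on the gonality
is proved.
\end{abstract}

\section{Introduction}

Families of algebraic curves govern the slow modulation of finite-gap
solutions, and their branch points provide Riemann invariants for the Whitham
equations \cite{FFM,Kr}. Another link between curves and systems of
hydrodynamic type was found in \cite{KK1,KK2} and developed into a general
scheme by Kodama, Konopelchenko and Mart\'{\i}nez Alonso \cite{KM,KKM}. One
takes curves
\begin{equation}\label{curve}
F(p,k):=p^N-\sum_{m=1}^{N}u_m(k)p^{N-m}=0,\qquad u_m\in\C[k],
\end{equation}
whose \emph{potentials} $u_m$ depend on $x$ and $t$, and asks for an action
function $S$ with two properties:
\begin{enumerate}
\item $S_x=p$.
\item The \emph{flux} $Q:=S_t$ is meromorphic on the curve and has no poles at
finite $k$.
\end{enumerate}
This leads to the equation
\begin{equation}\label{def}
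\partial_t p=\partial_x Q .
\end{equation}

In \cite{KKM} such deformations are obtained from Lenard relations, for general
potentials whose degrees satisfy a system of inequalities. The cubic case is
treated in \cite{KKMM}, and the inequalities are solved for all $N$ in
\cite{KMM}. They bound the degrees by $(1,2,3)$ for $N=3$, by $(0,1,1,2)$ for
$N=4$ and by $(0,\ldots,0,1,1,1)$ for $N\geq5$. These are sufficient conditions
for one construction on one kind of family. They do not say which other
families admit deformations, a question raised in \cite{KK2}, or what all the
deformations of a given family are.

Here we answer both questions for all families parametrized by their simple
branch points. The degree and the genus are arbitrary, the plane curves may be
singular, and the potentials may depend nonlinearly on the parameters. One
nontrivial deformation already forces a whole commuting hierarchy
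(Theorem~\ref{T1}), which is dense among all symmetries of hydrodynamic type
(Theorem~\ref{T2}). A necessary and sufficient condition takes the place of
the inequalities, and all the families that have a hierarchy are constructed
(Theorem~\ref{T3}). On a singular curve a flux need not be a polynomial in $p$
and $k$, as it is in \cite{KKM}. Section~5 shows how restrictive that requirement
is. In particular, for $N\geq3$ the bounds of \cite{KMM} are necessary, up to a
shift of $p$, for every family of smooth curves of positive genus with
independent simple branch points.

Several tools come from earlier work. Matching poles to find Riemann
invariants goes back to \cite{FFM,Kr}. Semi-Hamiltonian systems, the hodograph
method and the completeness problem are due to Tsarev \cite{Ts}, and diagonal
systems of conservation laws with distinct speeds are known to be
semi-Hamiltonian \cite{Se}. The linear equations of Section~3 are those of
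Darboux for conjugate nets, and Section~4 is modelled on their fundamental
transformation \cite{Da,DM}. The closest constructions in higher genus are
those on Hurwitz spaces by Dubrovin \cite{Du}, Kokotov and Korotkin \cite{KoKo}
and Shramchenko \cite{Sh}, from which we take differentiation at fixed $k$ and
integration over fixed contours. They give particular systems built from
Abelian integrals. Here $p$ and $Q$ must be single-valued, and the problem is to
find all the systems. Everything below is holomorphic and local in the
parameters. For standard facts on curves we refer to \cite{ACGH}.

\section{Algebraic curves and branch points}

Let $F$ be irreducible and $N\geq2$. We denote by $\cC$ the compact Riemann
surface of \eqref{curve}, by $g$ its genus and by $s$ the number of its points
over $k=\infty$. Let $\cA(\cC)$ be the ring of meromorphic functions with poles
only at these points. It equals $\C[k,p]/(F)$ when the affine curve is smooth.
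As usual, $L(E)$ is the space of functions with poles bounded by a divisor $E$.

We call the curve \emph{simple} if the finite ramification points
$r_1,\ldots,r_n$ of $k:\cC\to\mathbb{P}^1$ are simple, the branch points
$\kappa_j=k(r_j)$ are distinct, and $dp(r_j)\neq0$. Nothing is assumed at
infinity. The Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
n=2g-2+N+s .
\end{equation}
A local parameter at $r_j$ is $\xi_j=\sqrt{k-\kappa_j}$. The monodromy group
is transitive and generated by transpositions, so it is $S_N$. Hence, if two
branches of a function coincide, all of them do. In particular,
\begin{equation}\label{even}
f\in\cA(\cC)\ \text{is even in some }\xi_j\quad\Longrightarrow\quad f\in\C[k].
\end{equation}

Fix a simple curve $\cC_0$, with function $p_0$ and branch points $\kappa^0$.
Moving the branch points with fixed monodromy gives surfaces $\cC_\kappa$, where
$\kappa$ ranges over a small polydisc $U\subset\C^n$ centred at $\kappa^0$.
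Outside small discs around the $r_j$ these surfaces are identified by means of
$k$. Thus points, divisors and Laurent expansions at infinity can be compared
for different $\kappa$.

A \emph{simple family} through $\cC_0$ consists of a polydisc $M$ of parameters
$\lambda$, a holomorphic map $\kappa:M\to U$ and functions
$p\in\cA(\cC_{\kappa(\lambda)})$ with $dp(r_j)\neq0$, reducing to
$(\kappa^0,p_0)$ at the centre. Functions on a family are always assumed to be
holomorphic in $\lambda$, with poles of bounded order. Every holomorphic family
of simple curves with potentials of bounded degree has this form near a general
parameter value. If $M=U$ and $\lambda=\kappa$ we speak of a \emph{Hurwitz
family}.

\vspace{0.3cm}
\noindent\textbf{Notation convention} \emph{Tangent vectors $X$ to $M$, and in
particular $\partial_j=\partial/\partial\kappa_j$, act at fixed $k$. For $f$
regular at $r_j$ we put}
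\[
\br{f}_j:=-\frac12\,\frac{df}{d\xi_j}(r_j),\qquad H_j:=\br{p}_j\neq0 .
\]

Since $X\xi_j=-X\kappa_j/(2\xi_j)$, the only finite poles of $Xf$, for
$f\in\cA$, are given by
\begin{equation}\label{pole}
Xf=\frac{\br{f}_j\,X\kappa_j}{\xi_j}+O(1)\qquad\text{at } r_j .
\end{equation}
At infinity $X$ acts on the Laurent coefficients. Let $D\geq0$ be a divisor
supported over $k=\infty$. We say that the family has \emph{type $D$} if the
poles at infinity of all the $Xp$ are bounded by $D$. Every simple family has
some type. This notion plays the role of the degrees of the potentials. For
instance, the bounds $\deg u_m\leq md$ mean that $p\in L(d\,(k)_\infty)$, so
they imply type $d\,(k)_\infty$.

A \emph{deformation} is a system $\lambda_t=A(\lambda)\lambda_x$ for which
\eqref{def} holds identically with some flux $Q\in\cA(\cC_{\kappa(\lambda)})$.
This means that
\begin{equation}\label{flux}
XQ=(AX)\,p\qquad\text{for all }X .
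\end{equation}
It is \emph{trivial} if $Q=cp+b(k)$, with $c\in\C$ and $b\in\C[k]$ independent
of $\lambda$. Comparing poles in \eqref{flux} we get
\begin{equation}\label{RI}
d\kappa_j\circ A=v_j\,d\kappa_j,\qquad v_j:=\br{Q}_j/H_j .
\end{equation}
Thus $\partial_t\kappa_j=v_j\,\partial_x\kappa_j$. If the \emph{speeds}
$v_1,\ldots,v_n$ are distinct and no $d\kappa_j$ vanishes, then the $d\kappa_j$
are linearly independent.

\section{Hierarchies of deformations}

We first show that integrability is automatic when the members of a family are
determined by their branch points.

\begin{prop}\label{P1}
Suppose that some of the branch points, say $\kappa_1,\ldots,\kappa_l$, are
coordinates on a simple family. Then every deformation is diagonal in these
coordinates, and
\begin{equation}\label{Tsarev}
\partial_jv_i=(v_j-v_i)\,\partial_j\log H_i,\qquad i\neq j,\quad i,j\leq l .
\end{equation}
Any two deformations commute. A nontrivial deformation has $v_i\not\equiv v_j$
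for all such $i,j$, and it is semi-Hamiltonian.
\end{prop}

\begin{proof}
By \eqref{RI}, $A$ is diagonal, so $\partial_jQ=v_j\partial_jp$. Cross
differentiation gives
\begin{equation}\label{cross}
(v_j-v_i)\,\partial_i\partial_jp=\partial_jv_i\,\partial_ip-\partial_iv_j\,\partial_jp ,
\end{equation}
and the coefficient of $1/\xi_i$ at $r_i$ is \eqref{Tsarev}. Two diagonal systems
with speeds $v$ and $w$ commute if
$(w_j-w_i)\partial_jv_i=(v_j-v_i)\partial_jw_i$, which follows from
\eqref{Tsarev}.

Suppose that $v_i\equiv v_j=:v$. Then $\partial_jv=0$ by \eqref{Tsarev}, so
$f:=Q-vp$ satisfies $\partial_jf=0$. The square of the odd part of $f$ at $r_j$
is a holomorphic function of $k$. It does not depend on $\kappa_j$ and it
vanishes at $k=\kappa_j$, so it is zero. By \eqref{even}, $f\in\C[k]$ for each
$\lambda$. Hence all the speeds equal $v$. Now \eqref{Tsarev} shows that $v$ is
constant. Then $f$ does not depend on $\lambda$, and the deformation is trivial.

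For a nontrivial deformation we may therefore write
$\partial_jv_i/(v_j-v_i)=\partial_j\log H_i$. This is the semi-Hamiltonian
property \cite{Ts}.
\end{proof}

In the rest of this section we consider a Hurwitz family. We call it
\emph{flexible} if it has a nontrivial deformation, and \emph{rigid} otherwise.
Let
\[
\psi_j:=\frac{\partial_jp}{H_j},\qquad
\beta_{ij}:=\br{\psi_j}_i=\frac{\partial_jH_i}{H_j}\quad(i\neq j).
\]
The only finite pole of $\psi_j$ is $r_j$, with principal part $1/\xi_j$. By
\eqref{pole} the operators
\[
\nabla_jf:=\partial_jf-\br{f}_j\,\psi_j
\]
preserve $\cA$. By \eqref{flux} and \eqref{RI}, the fluxes are exactly the
solutions of $\nabla_jQ=0$, $j=1,\ldots,n$.

\begin{teh}\label{T1}
For a Hurwitz family the following are equivalent.
\begin{enumerate}
\item[(a)] The family is flexible.
\item[(b)] For all $i\neq j$,
\begin{equation}\label{Laplace}
\partial_i\partial_jp=(\partial_j\log H_i)\,\partial_ip+(\partial_i\log H_j)\,\partial_jp .
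\end{equation}
\item[(c)] Every element of $\cA(\cC_0)$ is the value at $\kappa^0$ of exactly
one flux.
\end{enumerate}
\end{teh}

\begin{proof}
If (a) holds, then $v_i\not\equiv v_j$ by Proposition~\ref{P1}, and
\eqref{Tsarev} and \eqref{cross} give (b).

Assume (b). It can be rewritten as
\begin{equation}\label{Darboux}
\partial_i\psi_j=\beta_{ij}\,\psi_i,\qquad i\neq j .
\end{equation}
For $i\neq j$ we have $\br{\partial_jf}_i=\partial_j\br{f}_i$, and therefore
\[
\nabla_i\nabla_jf=\partial_i\partial_jf-\big(\partial_i\br{f}_j\big)\psi_j
-\big(\partial_j\br{f}_i\big)\psi_i-\br{f}_j\big(\partial_i\psi_j-\beta_{ij}\psi_i\big).
\]
By \eqref{Darboux} this is symmetric in $i$ and $j$. Let the family have type
$D$, and let $E\geq D$ be a divisor at infinity of degree greater than $2g-2$.
The spaces $L(E)$ have constant dimension, so they form a holomorphic vector
bundle over $U$, and $\nabla$ is a flat connection on it. Hence each element of
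the fibre over $\kappa^0$ extends to a unique flat section on $U$. Letting $E$
increase we obtain (c).

If (c) holds, the flux with initial value $kp_0$ is nontrivial, because
$p_0\notin\C(k)$. This gives (a).
\end{proof}

The diagonal symmetries of the hierarchy are given by the solutions of
\eqref{Tsarev}, which depend on $n$ functions of one variable \cite{Ts}. To
compare them with the fluxes we need two elementary lemmas. We write
$\|\sum c_my^m\|_\rho=\sum|c_m|\rho^m$, and we call the line
$\kappa=\kappa^0+\tau e_j$ the \emph{$j$-th axis}.

\begin{lem}\label{Abel}
Let $K(y,\sigma)$ be bounded and continuous for $y$ near $0$ and
$0\leq\sigma\leq1$, holomorphic in $y$, with $K(0,\sigma)=1$. For
$\alpha\geq\frac12$ the Abel operator
\[
(I\phi)(y)=\int_0^1K(y,\sigma)\,\phi(y\sigma)\,\frac{\sigma^{\alpha-1}\,d\sigma}{\sqrt{1-\sigma}}
\]
is a bijection of the space of convergent power series. Moreover,
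$\|\phi\|_{\rho/2}\leq C\|I\phi\|_\rho$ for all small $\rho$.
\end{lem}

\begin{proof}
We have $Iy^m=b_my^m(1+\varepsilon_m(y))$, where $b_m$ is the beta integral
$B(m+\alpha,\frac12)$ and $\varepsilon_m$ is an average of $K-1$ over $\sigma$.
For small $\rho$, $\|\varepsilon_m\|_\rho\leq\frac12$ for all $m$. Thus
$I=(1+T)\Delta$, where $\Delta y^m=b_my^m$ and $T$ has norm at most $\frac12$.
Since $b_{m+1}/b_m=(m+\alpha)/(m+\alpha+\frac12)$, we have
$2^{-m}b_0\leq b_m\leq b_0$. Both claims follow, with $C=2/b_0$.
\end{proof}

\begin{lem}\label{Goursat}
Let $c_{ij}$ be holomorphic near $\kappa^0$. On every sufficiently small closed
polydisc $U'$ centred at $\kappa^0$, the holomorphic solutions of
$\partial_jZ_i=c_{ij}Z_j$, $j\neq i$, satisfy
\[
\max_i\,\sup_{U'}|Z_i|\leq2\max_i\,\sup\{|Z_i(\kappa)|:\ \kappa\in U'\text{ on the $i$-th axis}\}.
\]
\end{lem}

\begin{proof}
Integrate $dZ_i$ along the segment joining $\kappa$ to its projection on the
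$i$-th axis. Only derivatives with $j\neq i$ occur. If $U'$ has radius $\delta$,
the integral is at most $n\delta\max\sup|c_{ij}|$ times the left-hand side, and
this factor is less than $\frac12$ for small $\delta$.
\end{proof}

On the $j$-th axis put $y=k-\kappa_j^0$, so that $\xi_j=\sqrt{y-\tau}$. The odd
part of $\psi_j$ at $r_j$ has the form
\begin{equation}\label{G}
\frac{G_j(y,\tau)}{\sqrt{y-\tau}},\qquad G_j\ \text{holomorphic near }(0,0),\quad G_j(\tau,\tau)=1 .
\end{equation}

\begin{teh}\label{T2}
In a flexible Hurwitz family let $Q^{(m)}$ be the flux with initial value
$k^mp_0$. Every solution $w$ of \eqref{Tsarev} holomorphic at $\kappa^0$ is, on a
neighbourhood of $\kappa^0$, a uniform limit of speeds of finite linear
combinations of the $Q^{(m)}$.
\end{teh}

\begin{proof}
In terms of $W_i=H_iw_i$ the system \eqref{Tsarev} reads
$\partial_jW_i=\beta_{ij}W_j$. Each flux $Q$ gives a solution $\br{Q}_i$ on the
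whole of $U$. By Lemma~\ref{Goursat} it is enough to approximate $W_j$ by
$\br{Q}_j$ on the $j$-th axis, for all $j$ at once.

On that axis write the odd part of $Q$ at $r_j$ as $\sqrt{y-\tau}\,o_j(y,\tau)$.
Take the odd part of $\partial_jQ=\br{Q}_j\psi_j$ and integrate it from $\tau=0$
to $\tau=y$. The result is
\[
o_j(y,0)=-\int_0^1G_j(y,y\sigma)\,\br{Q}_j\big|_{\tau=y\sigma}\,\frac{d\sigma}{\sqrt{1-\sigma}}
=:-\big(I_j\br{Q}_j\big)(y).
\]
If $Q$ has initial value $b(k)p_0$, then $o_j(y,0)=b(\kappa_j^0+y)\,\pi_j(y)$,
where $\pi_j$ does not depend on $b$ and $\pi_j(0)=-2H_j(\kappa^0)\neq0$. The
points $\kappa_j^0$ are distinct. So for small $\rho$ Runge's theorem provides
polynomials $b$ which make all the norms $\|o_j(\cdot,0)+I_jW_j\|_\rho$
arbitrarily small. By Lemma~\ref{Abel} the same is then true of
$\|\br{Q}_j-W_j\|_{\rho/2}$.
\end{proof}

The hierarchy also gives the action function. Let $Q$ and $R$ be fluxes with
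speeds $v$ and $w$, and put $S=xp+tQ-R$. Then
$\partial_jS=(x+tv_j-w_j)\,\partial_jp$. Hence $S_x=p$ and $S_t=Q$ along any
solution $\kappa(x,t)$ of
\begin{equation}\label{hodo}
x+t\,v_j(\kappa)=w_j(\kappa),\qquad j=1,\ldots,n .
\end{equation}
By Tsarev's theorem \cite{Ts}, near a point where the speeds are distinct and no
$\partial_x\kappa_j$ vanishes, every analytic solution of the deformation
satisfies \eqref{hodo} for some solution $w$ of \eqref{Tsarev}.
Theorem~\ref{T2} says that the fluxes supply a dense set of these data.

\section{Classification of flexible families}

Fix a simple curve $\cC_0$ and a divisor $D\geq0$ at infinity. Recall that $D$
is \emph{nonspecial} if no nonzero holomorphic differential $\eta$ has
$(\eta)\geq D$. In that case $L(D)$ has dimension
\[
h=\deg D+1-g,
\]
and the Laurent terms at infinity that are more singular than $D$ allows can be
prescribed freely for a function in $\cA$. These properties persist on
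$\cC_\kappa$ for $\kappa$ near $\kappa^0$.

Let $D$ be nonspecial. Choose finite unramified points $P_1,\ldots,P_h$ such
that no nonzero element of $L(D)$ vanishes at all of them. To an $h\times n$
matrix $\phi=(\phi_{aj})$ of convergent power series we attach the functionals
\begin{equation}\label{ell}
\ell_a(f):=f(P_a)+\sum_{j=1}^n\frac{1}{4\pi i}\oint_{\gamma_j}
f\,\frac{\phi_{aj}(k-\kappa_j^0)}{\sqrt{k-\kappa_j^0}}\,dk,\qquad a=1,\ldots,h .
\end{equation}
Here $\gamma_j$ is the loop around $r_j$ that covers a small circle
$|k-\kappa_j^0|=\epsilon$ twice, $|\kappa_j-\kappa_j^0|<\epsilon$, and the square
root is the one that equals $\xi_j$ at $\kappa=\kappa^0$. The points and the
contours are fixed, so the $\ell_a$ commute with the $\partial_j$. The $j$-th
integral vanishes if $\kappa_j=\kappa_j^0$ and $f$ is regular at $r_j$, because
then $dk/\sqrt{k-\kappa_j^0}=2\,d\xi_j$. Consequently
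$(\ell_1,\ldots,\ell_h):L(D)\to\C^h$ is an isomorphism at $\kappa^0$, and hence
nearby.

For $f\in\cA(\cC_0)$ there is therefore a unique $f^\phi\in\cA(\cC_\kappa)$ such
that
\begin{enumerate}
\item the poles of $f^\phi-f$ at infinity are bounded by $D$;
\item $\ell_a(f^\phi)=f(P_a)$ for $a=1,\ldots,h$.
\end{enumerate}
It is holomorphic in $\kappa$ and equals $f$ at $\kappa^0$.

\begin{teh}\label{T3}
\begin{enumerate}
\item[(i)] If $D$ is special on $\cC_0$, then in every simple family of type $D$
through $\cC_0$ the differentials $d\kappa_1,\ldots,d\kappa_n$ are dependent at
the centre. In particular, there is no Hurwitz family of type $D$ through
$\cC_0$.
\item[(ii)] If $D$ is nonspecial, then $\phi\mapsto p_0^\phi$ is a bijection from
the $h\times n$ matrices of convergent power series onto the germs of flexible
Hurwitz families of type $D$ through $\cC_0$. The fluxes of the family
$p_0^\phi$ are exactly the functions $f^\phi$, $f\in\cA(\cC_0)$.
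\end{enumerate}
\end{teh}

\begin{proof}
(i) Suppose that there are vectors $X_j$ with $X_j\kappa_i=\delta_{ij}$, and let
$(\eta)\geq D$. The only possible pole of $(X_jp)\,\eta$ is a simple one at
$r_j$. Its residue must vanish, so $\eta(r_j)=0$ by \eqref{pole}. As this holds
for every $j$, the function $\eta/dk$ has no finite poles. It vanishes at
infinity, so $\eta=0$. Thus $D$ is nonspecial.

(ii) The function $p=p_0^\phi$ defines a Hurwitz family of type $D$. Since
$\ell_a(p)$ is constant,
\begin{equation}\label{kill}
\ell_a(\psi_j)=0\qquad\text{for all }a,j .
\end{equation}
For any $f$, the function $\nabla_jf^\phi$ lies in $L(D)$ and is annihilated by
all the $\ell_a$, so it is zero. Thus every $f^\phi$ is a flux. The family is
therefore flexible, and by Theorem~\ref{T1} it has no other fluxes.

Conversely, let $p$ be a flexible Hurwitz family of type $D$ through $\cC_0$. The
poles of $p-p_0$ at infinity are bounded by $D$. Hence $p=p_0^\phi$ if and only
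if the $\ell_a(p)$ are constant, that is, if and only if \eqref{kill} holds. We
must show that exactly one $\phi$ satisfies \eqref{kill}.

For any $\phi$ and fixed $a$, the functions $Z_j=\ell_a(\psi_j)$ satisfy
$\partial_iZ_j=\beta_{ij}Z_i$ by \eqref{Darboux}. By Lemma~\ref{Goursat} they
vanish identically if and only if each $Z_j$ vanishes on the $j$-th axis. On
that axis the integrals over $\gamma_i$, $i\neq j$, are zero. The integral over
$\gamma_j$ involves only the odd part \eqref{G} of $\psi_j$. Shrinking the contour
onto the segment from $y=0$ to $y=\tau$ we find
\begin{align*}
Z_j&=\psi_j(P_a)+\frac{1}{2\pi i}\oint_{|y|=\epsilon}
\frac{G_j(y,\tau)\,\phi_{aj}(y)}{\sqrt{y(y-\tau)}}\,dy\\
&=\psi_j(P_a)+\frac1\pi\int_0^1
\frac{G_j(\tau\sigma,\tau)\,\phi_{aj}(\tau\sigma)}{\sqrt{\sigma(1-\sigma)}}\,d\sigma .
\end{align*}
The term $\psi_j(P_a)$ is holomorphic in $\tau$ and does not depend on $\phi$. By
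Lemma~\ref{Abel} with $\alpha=\frac12$, the equation $Z_j=0$ has exactly one
convergent solution $\phi_{aj}$.
\end{proof}

A divisor of degree greater than $2g-2$ is nonspecial. So every simple curve
lies in flexible families, and every flexible Hurwitz family is given by
\eqref{ell} for a suitable $D$.

\vspace{0.3cm}
\noindent\textbf{Examples}
\vspace{0.3cm}

For $N=2$ let $q^2=\prod_j(k-\kappa_j)$, and consider $p=q/\chi(\kappa)$ with
$\chi\neq0$. The function $q$ is annihilated by the Euler--Poisson--Darboux
operators
\[
L_{ij}=\partial_i\partial_j-\frac{\partial_j-\partial_i}{2(\kappa_i-\kappa_j)} .
\]
It follows that $\chi\,\partial_i\partial_jp+(L_{ij}\chi)\,p$ is a combination of
$\partial_ip$ and $\partial_jp$. Equation \eqref{Laplace} says that
$\partial_i\partial_jp$ is itself such a combination, the coefficients being
fixed by the poles. Since $p$, $\partial_ip$ and $\partial_jp$ are independent,
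the family is flexible if and only if $L_{ij}\chi=0$ for all $i\neq j$. Thus
$\chi=1+\kappa_1\kappa_2$ gives a rigid family. For $\chi=1$ one has the fluxes
$(k^{m+n/2}/q)_+\,q$ of \cite{KK1,KK2}, where $(\,\cdot\,)_+$ is the polynomial
part. By Theorem~\ref{T1} these and $\C[k]$ span all the fluxes.

For $\deg u_m\leq m$ take $D=(k)_\infty$. As $L(D)$ contains $1$, $k$ and $p$,
the divisor can be nonspecial only if $g\leq N-2$. For a smooth projective curve
this means $N\leq3$, which accounts for the extreme degrees $(1,2,3)$ of
\cite{KKM}. A general quartic with one node has $g=2$, $n=10$ and $h=3$. The
flexible families through it with degrees $(1,2,3,4)$ depend on exactly thirty
functions of one variable.

\section{Deformations with polynomial fluxes}

We now drop the assumption that the curves are simple. Consider any holomorphic
family of irreducible curves \eqref{curve} with potentials of bounded degree. A
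\emph{critical point} is a solution $P$ of $F=F_p=0$. We denote by $\kappa_P$ its
$k$-coordinate, and by $\mu_P\geq2$ the number of branches $p_a(k)$ that meet at
it. We work near a general parameter value. There the critical points, and the
Puiseux coefficients of the branches at them and at infinity, are holomorphic in
$\lambda$, while the ramification indices and the leading exponents of all the
differences $p_a-p_b$ are constant. We say that $P$ \emph{moves} if
$d\kappa_P\neq0$.

Our tool is the meromorphic function $X\log F_p$ on $\cC$. Consider a point of
$\cC$ over $P$ with ramification index $e$. There $k-\kappa_P=\xi^e$, and $F_p$ is
$\xi^c$ times a unit, with $c\geq1$. Since $X\xi=-X\kappa_P/(e\,\xi^{e-1})$, the
function $X\log F_p$ has a pole of order exactly $e$ if $X\kappa_P\neq0$, and is
regular otherwise. It is regular at all other points, including those at
infinity. The indices $e$ over $P$ add up to $\mu_P$, so
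\begin{equation}\label{count}
X\log F_p\ \text{ has exactly }\sum_{P:\,X\kappa_P\neq0}\mu_P\ \text{ poles},
\end{equation}
counted with multiplicity. Recall that the \emph{gonality} of $\cC$ is the least
degree of a nonconstant meromorphic function.

\begin{teh}\label{T4}
Let \eqref{flux} hold with $Q$ a polynomial in $p$ and $k$, and put
$v_P=Q_p(P)$. For every moving critical point $P$,
\[
\operatorname{gonality}(\cC)\leq\sum\{\mu_{P'}:\ P'\text{ moves and }v_{P'}=v_P\}.
\]
In particular, if one moving point with $\mu_P=2$ shares its speed with no other
moving point, then $g\leq1$ or $\cC$ is hyperelliptic.
\end{teh}

\begin{proof}
For two branches meeting at $P$ we have $p_a-p_b=c\,(k-\kappa_P)^\gamma+\cdots$
with $c\neq0$ and $\gamma>0$. As $Q$ is a polynomial,
$Q(p_a)-Q(p_b)=v_P\,c\,(k-\kappa_P)^\gamma+\cdots$. The coefficient of
$(k-\kappa_P)^{\gamma-1}$ in the difference of the two equations \eqref{flux}
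gives $d\kappa_P\circ A=v_P\,d\kappa_P$. Thus $d\kappa_P$ vanishes on every
generalized eigenspace of $A$ except that of $v_P$. If $P$ moves, choose $X$ in
that eigenspace with $X\kappa_P\neq0$. Then $X\kappa_{P'}=0$ whenever
$v_{P'}\neq v_P$, and \eqref{count} gives the result.
\end{proof}

The bound is attained for every $N$. The cyclic curves
$p^N=\prod_{j=1}^{N+1}(k-\kappa_j)$ of \cite{KK2} have the flux
$Q=(k+\frac1N\sum_i\kappa_i)\,p$, with distinct speeds
$\kappa_j+\frac1N\sum_i\kappa_i$, and $\mu_P=N$. They are smooth plane curves of
degree $N+1$, so their gonality is $N$.

On smooth curves all fluxes are polynomial, and more can be said.

\begin{teh}\label{T5}
Consider a simple family of smooth affine curves with $N\geq3$ and $g\geq1$, in
which $d\kappa_1,\ldots,d\kappa_n$ are independent. By \eqref{RI}, the last
condition holds if all the branch points move and some deformation has distinct
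speeds. Then $g=1$ and, after the shift of $p$ that removes $u_1$, either
\[
N=3,\quad\deg u_m\leq m,\qquad\text{or}\qquad N=4,\quad\deg u_m\leq m/2 .
\]
\end{teh}

\begin{proof}
It suffices to consider a general parameter value. Choose $X_j$ with
$X_j\kappa_i=\delta_{ij}$.

\emph{The genus is one.} The only pole of $X_j\log F_p$ is a double pole at
$r_j$. If $g\geq2$, it follows that $\cC$ is hyperelliptic and that its involution
$\iota$ fixes every $r_j$. The function $k-k\circ\iota$ is odd and has zero
differential at $r_j$, so it vanishes there to order at least three. It has at
most $2N$ poles, and $3n>2N$ by \eqref{RH}. Hence $k=k\circ\iota$, and $k$ is a
rational function of degree $N/2>1$ on $\cC/\iota=\mathbb{P}^1$. Such a function
has a critical point with finite value. A point of $\cC$ above it must be one of
the $r_j$. But $r_j$ is fixed by $\iota$, so its ramification index would be at
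least four. Therefore $g=1$ and $n=N+s$.

\emph{The differential $dk/F_p$ is holomorphic.} It has no finite zeros or
poles, because the curve is smooth. Write it as $\zeta\,\omega$, where $\omega$ is
a nonzero holomorphic differential depending holomorphically on $\lambda$. The
function $X_j\log\zeta$ has at most a simple pole, at $r_j$. In genus one it then
has no pole, so $\br{\zeta}_j=0$. Thus $d\log\zeta$ has at least $N+s$ zeros and
at most $s$ poles, and it must vanish. Hence $\zeta$ is constant on $\cC$.

Let $\deg$ denote the leading exponent in $k$ of a Puiseux series at infinity,
and put $\nu_{ab}=\deg(p_a-p_b)$. The holomorphy of $dk/F_p$ means that
\begin{equation}\label{big}
\sum_{c\neq a}\nu_{ac}=\deg F_p(p_a)>1\qquad\text{for every }a .
\end{equation}

\emph{A divided difference.} Put $f_a=X_1p_a$, so that
$\deg(f_a-f_b)\leq\nu_{ab}$. The divided difference
\[
f[p_1,\ldots,p_N]=\sum_a\frac{f_a}{F_p(p_a)}
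\]
is a rational function of $k$. By \eqref{pole} it has exactly one finite pole, a
simple one at $\kappa_1$. Its degree is therefore at least $-1$. On the other
hand, there are $a\neq b$ such that
\[
\deg f[p_1,\ldots,p_N]\leq-\theta,\qquad
\theta:=\sum_{c\neq a,b}\max(\nu_{ab},\nu_{ac}).
\]
We prove this by induction on the number of nodes. For two nodes it is the
inequality $\deg(f_a-f_b)\leq\nu_{ab}$. In general, let $\nu_{cc'}$ be maximal.
The divided difference is the difference of the two that omit $p_c$ and $p_{c'}$,
divided by $p_{c'}-p_c$. Apply the induction hypothesis to the one of larger
degree. The term of $\theta$ that is missing is at most $\nu_{cc'}$, and the claim
follows.

Fix such $a,b$, and put $\nu=\nu_{ab}$ and $\nu_0=\max_{c,c'}\nu_{cc'}$. We have
shown that $\theta\leq1$. By \eqref{big}, $\nu+\theta>1$, so $\nu>0$. Since
$\nu_0=\max_c\nu_{ac}$, we also have
\begin{equation}\label{small}
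\nu_0+(N-3)\,\nu\leq\theta\leq1 .
\end{equation}

\emph{The degrees.} When $u_1=0$, every branch has degree at most $\nu_0$. For
$N=3$ the result follows from \eqref{small}. Let $N\geq4$, so that $\nu_0<1$, and
put $\gamma=\deg p_a$.

If $\gamma\leq\nu$, then $\deg p_c\leq\max(\nu,\nu_{ac})$ for all $c\neq a$. The
number of poles of $p$ is $\sum_c\max(0,\deg p_c)\leq2\nu+\theta$. In genus one
this number is at least two, so $\nu\geq\frac12$. Then \eqref{small} forces $N=4$
and $\nu_0=\frac12$.

If $\gamma>\nu$, then $0<\gamma<1$, so $\gamma$ has a denominator $e\geq2$. The
branches $p_a$ and $p_b$ have the same leading term. Continuing them around
infinity we obtain $2(e-1)$ further branches $p_c$ of degree $\gamma$, each with
$\nu_{ac}=\gamma\geq1/e$. Hence
$1\geq\theta\geq2(e-1)\gamma+(N-2e)\nu$, which forces $e=2$, $\gamma=\frac12$ and
$N=4$.

In both cases $N=4$ and all the branches have degree at most $\frac12$, so
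$\deg u_m\leq m/2$.
\end{proof}

Both cases of the theorem occur: apply Theorem~\ref{T3} to a general curve with
these degrees, taking for $D$ the polar divisor of $p$.

We close with three remarks.
\begin{enumerate}
\item The threshold $N=5$ was anticipated in \cite{KKM} by analogy with Abel's
theorem on radicals. Theorem~\ref{T5} confirms it for arbitrary families: from
$N=5$ on, smooth curves with independent simple branch points are rational. The
cause is smoothness rather than the Galois group. All the curves of
Theorem~\ref{T3} have group $S_N$, and there neither $N$ nor $g$ is bounded.

\item Proposition~\ref{P1} needs the branch points to determine the curve. Keep
$\cC$ and $k$ fixed, choose independent $f_a\in\cA(\cC)$, and put
$p=p_0+\sum\lambda_af_a$ and $Q=\sum q_a(\lambda)f_a$. Then \eqref{def} is the
arbitrary system of conservation laws
$\partial_t\lambda_a=\partial_xq_a(\lambda)$. So the form \eqref{def} alone does
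not imply integrability. Families with general potentials contain directions of
this kind, such as the scaling of $p$. Theorems~\ref{T3}(i), \ref{T4} and
\ref{T5} allow such directions, whereas Theorems~\ref{T1}, \ref{T2} and
\ref{T3}(ii) concern subfamilies parametrized by the branch points.

\item We have not classified the families with multiple ramification points or
with relations among the branch points, nor listed the smooth rational curves
with independent branch points. It also remains to decide which matrices $\phi$
give hierarchies with a local Hamiltonian structure.
\end{enumerate}

\end{document}
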